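# RANK ESTIMATION FOR THE ACCELERATED FAILURE TIME MODEL WITH MISSING DATA UNDER SHARP MOMENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

Nan, Kalbfleisch and Yu proved asymptotic linearity and normality for doubly weighted Gehan estimators, assuming bounded covariates, bounded sampling weights, smooth censoring and risk sets bounded away from zero. We remove these assumptions and find the moment conditions that replace them. In a case-cohort study with arbitrary positive selection probabilities, the Gehan estimator is root-$n$ asymptotically normal if and only if its influence function has finite variance. For the untruncated logrank function, and for other weight functions of bounded variation, we allow any censoring law and any error density with finite Fisher information. With bounded inverse probability weights and square integrable covariates, uniform asymptotic linearity holds throughout this class if and only if $x^2\log x\,\Pr(|Z|>x)\to0$. Second moments alone do not make every root-$n$ consistent approximate root asymptotically normal, even with complete data. They do suffice for a one-step estimator, for which we also obtain the exact trade-off between moments of the weights and of the covariates.

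**1. Introduction.** The accelerated failure time model relates a transformed failure time $T$ linearly to a covariate $Z\in\mathbb R^d$:
$$T=\theta_0'Z+e.\tag{1.1}$$
The error $e$ has unknown distribution $F$ and is independent of $(Z,C)$, where $C\in(-\infty,\infty]$ is the transformed censoring time. A complete observation is $X=(Y,\Delta,Z)$, with $Y=\min(T,C)$ and $\Delta=1(T\le C)$. In case-cohort and other two-phase studies, part of $Z$ is measured only on a subsample.

Inference from a rank estimating function rests on its asymptotic linearity in $\theta$. Without censoring this goes back to [5], and finite Fisher information and square integrable covariates suffice [4]. For censored data, [11, 14] obtained linearity after truncating the residuals. Ying [16] removed the truncation; see also [7]. He assumed a bounded error density with bounded derivative and finite Fisher information, bounded censoring densities, and covariates that are bounded or grow more slowly than every power of $n$. For the Gehan weight and complete data, [2] weakened the last assumption to a second moment.

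Case-cohort data were treated in [10] with predictable weights. The main result of Nan, Kalbfleisch and Yu [9, Theorem 3.3] allows nonpredictable weights. It is proved for the Gehan weight function and assumes Conditions 1–3 of [16], bounded sampling weights, a lower bound on the risk set and differentiable nuisance functions. Related work concerns sampling designs [6], efficiency through augmentation [13] and other rank scores [12].

In this article, we ask whether the conclusion of [9] holds under the hypotheses that suffice without censoring. It does for the Gehan weight. For the logrank weight it does not, and we find the exact additional condition for uniform linearity. These results appear to be new for complete data as well. The double weights and the influence function come from [9]. The form of the linearity statement and the separate treatment of the last risk sets follow [16].

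Section 2 defines the estimating functions, and Section 3 states the results. Section 4 lists what is left open. All proofs are in Section 5.

**2. Doubly weighted rank estimating functions.** Let $(X_i,\Omega_i,W_i)$ be i.i.d. We assume throughout that
$$\Omega,W\ge0,\qquad E(\Omega|X)=E(W|X)=1,\qquad E|Z|^2<\infty .$$
No condition is placed on the law of $C$ given $Z$. We write $\mathbb P_n$ for the empirical measure and $\mathbb G_n=n^{1/2}(\mathbb P_n-P)$. Probabilities are outer probabilities where necessary.

With $\varepsilon_\theta=Y-\theta'Z$ and $0/0=0$, the estimating function of [9] is
$$\Psi_n(\theta)=\mathbb P_n\big[\Omega\Delta\,\hat\rho_n(\varepsilon_\theta,\theta)\{Z-\hat\eta_n(\varepsilon_\theta,\theta)\}\big],\qquad 
\hat\eta_n(t,\theta)=\frac{\mathbb P_nWZ1(\varepsilon_\theta\ge t)}{\mathbb P_nW1(\varepsilon_\theta\ge t)}.$$
The logrank weight is $\hat\rho_n=1$. The Gehan weight is $\hat\rho_n(t,\theta)=\mathbb P_nW1(\varepsilon_\theta\ge t)/\mathbb P_nW$. If $R$ indicates selection and $\pi$ is the selection probability, the usual subject weights are:

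(i) $\Omega=W=1$, for complete data;

(ii) $\Omega=W=\Delta+(1-\Delta)R/\pi$, for a case-cohort study;

(iii) $\Omega=W=R/\pi$, for a general two-phase study;

(iv) $\Omega=1$ and $W=R/\pi$, when only the subcohort enters the risk sets.

An *approximate root* is a sequence with $\Psi_n(\hat\theta_n)=o_p(n^{-1/2})$.

Let $f$, $S$, $\lambda$ and $\Lambda$ be the density, survival function, hazard and cumulative hazard of $e$, with $\lambda=0$ where $S=0$. Put $c=C-\theta_0'Z$, $\varepsilon_0=\min(e,c)$ and $\tau=\sup\{t:\Pr(\varepsilon_0\ge t)>0\}$, and define
$$\eta_0(t)=E(Z|c\ge t),\qquad \Gamma(t)=\Pr(c\ge t)\operatorname{Var}(Z|c\ge t).$$
If $\rho_0$ is the limit of $\hat\rho_n$, the linear term and the slope are
$$\psi=\Omega\Delta\rho_0(\varepsilon_0)\{Z-\eta_0(\varepsilon_0)\}-W\int_{-\infty}^{\varepsilon_0}\rho_0(t)\{Z-\eta_0(t)\}\,d\Lambda(t),$$
$$A=\int\rho_0\,\Gamma\,(f'+\lambda f)\,dt.\tag{2.1}$$

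**3. Asymptotic properties.** We are interested in two conclusions. The first is uniform linearity: for every $\delta_n\to0$,
$$\sup_{|\theta-\theta_0|\le\delta_n}\frac{|\Psi_n(\theta)-\mathbb P_n\psi-A(\theta-\theta_0)|}{n^{-1/2}+|\theta-\theta_0|}=o_p(1).\tag{3.1}$$
The second is the representation
$$n^{1/2}(\hat\theta_n-\theta_0)=-A^{-1}\mathbb G_n\psi+o_p(1)\ \rightsquigarrow\ N\big(0,A^{-1}E(\psi\psi')A^{-1}\big).\tag{3.2}$$

3.1. *Using true weights.* The first theorem contains Theorem 3.3 of [9].

THEOREM 3.1. *Use the Gehan weight, so that $\rho_0(t)=\Pr(\varepsilon_0\ge t)$. Suppose that $f$ is bounded and continuous and that $E\{\Omega^2\Delta(1+|Z|^2)\}<\infty$. For an independent copy $(\tilde Z,\tilde c)$ of $(Z,c)$, define*
$$A=E\Big[(Z-\tilde Z)(Z-\tilde Z)'\Big\{\int_{-\infty}^{c\wedge\tilde c}f^2\,dt+\tfrac12(fS)(c\wedge\tilde c)\Big\}\Big].\tag{3.3}$$

(i) *The function $(\mathbb P_nW)\Psi_n$ satisfies (3.1).*

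(ii) *The matrix $A$ is nonsingular if and only if $\Pr(\Delta=1)>0$ and $\operatorname{Var}(Z|\Delta=1)$ is nonsingular. In that case approximate roots exist, and every approximate root in $\mathbb R^d$ is consistent.*

(iii) *Let $A$ be nonsingular. If $E|\psi|^2<\infty$, every approximate root satisfies (3.2). Otherwise no approximate root is root-$n$ consistent.*

Under Condition (F) below, integration by parts shows that (3.3) equals (2.1). In examples (ii) and (iv), $\Omega\Delta=\Delta$, so the theorem requires nothing of $\pi$ beyond $\pi>0$.

For general weight functions we use three conditions. Let $\|\cdot\|_v$ be the supremum norm plus the total variation.

CONDITION (F). The density $f$ is absolutely continuous and $\int f'^2/f<\infty$.

CONDITION (R). The function $\rho_0$ is nonrandom with $\|\rho_0\|_v<\infty$. For every $\delta_n\to0$, uniformly in $|\theta-\theta_0|\le\delta_n$, we have $\|\hat\rho_n(\cdot,\theta)\|_v=O_p(1)$ and $\hat\rho_n(t,\theta)=\rho_0(t)+o_p(1)$ for each $t$ in a dense subset of $(-\infty,\tau)$.

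CONDITION (M). One of the following holds, where $K$ is a constant and $q,r>2$.

- (M1) $\Omega$ and $W$ are bounded, $\Omega\Delta\le KW$, and
$$x^2\log x\,\Pr(|Z|>x)\to0\qquad\text{as }x\to\infty.\tag{3.4}$$
- (M2) $\Omega,W\in L_q$, $Z\in L_r$, $\Omega\Delta\le KW$, and $(1-1/q)(1-1/r)>1/2$.
- (M3) $\Omega,W\in L_q$, $Z\in L_r$, and $1/q+1/r<1/2$.

Condition (R) asks for no rate of convergence. By the Glivenko–Cantelli theorem, it covers the logrank weight and every continuous function of bounded variation of the Gehan weight. The inequality $\Omega\Delta\le KW$ holds in examples (i)–(iii). For $W=R/\pi$, the condition $W\in L_q$ means $E\pi^{1-q}<\infty$. Condition (3.4) follows from $E|Z|^2\log(2+|Z|)<\infty$.

THEOREM 3.2. *Under Conditions (F), (R) and (M), $E|\psi|^2<\infty$ and (3.1) holds. If $A$ is nonsingular, consistent approximate roots exist, and all of them satisfy (3.2).*

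REMARK. If $a'Z$ is constant on $\{\Delta=1\}$, then $a'\Gamma=0$ on $\{F>0\}$, so $a'A=0$. Nonsingularity of (2.1) therefore makes the Gehan estimator root-$n$ consistent, by Theorem 3.1. A consistent approximate root is then obtained by minimizing $|\Psi_n|$, to within $1/n$, over the ball of radius $n^{-1/4}$ about the Gehan estimator. For the logrank weight, $A=\int\Gamma\lambda f\,dt-\int f\,d\Gamma$ with $\Gamma$ nonincreasing. Hence $A$ is positive definite under the condition in Theorem 3.1(ii).

3.2. *The boundary of the moment conditions.* The logarithm in (M1) and the strict inequality in (M2) can be dropped if $\Psi_n$ is evaluated at only a few points. We use Le Cam's discretization; see [15, Section 5.7]. Let $\tilde\theta_n$ be the Gehan estimator rounded to $n^{-1/2}\mathbb Z^d$, and let $\iota_j$ be the $j$th unit vector. Let $\hat A_n$ have columns $n^{1/2}\{\Psi_n(\tilde\theta_n+n^{-1/2}\iota_j)-\Psi_n(\tilde\theta_n)\}$.

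THEOREM 3.3. *Assume Conditions (F) and (R). Suppose that $\Omega\Delta\le KW$, $\Omega,W\in L_q$ and $Z\in L_r$, where $2<q\le\infty$, $2\le r<\infty$ and*
$$(1-1/q)(1-1/r)\ge1/2.\tag{3.5}$$

(i) *For every nonrandom $\theta_n=\theta_0+O(n^{-1/2})$,*
$$\Psi_n(\theta_n)=\mathbb P_n\psi+A(\theta_n-\theta_0)+o_p(n^{-1/2}).$$

(ii) *If $A$ is nonsingular, $\hat\theta_n=\tilde\theta_n-\hat A_n^{-1}\Psi_n(\tilde\theta_n)$ satisfies (3.2).*

With bounded weights this needs only $E|Z|^2<\infty$.

The bound (3.5) cannot be lowered. In example (ii), let $c$ be constant with $0<F(c)<1$. Let $Z_2$ be an always observed coordinate with a finite $r$th moment and no higher one, and take $\pi=(1+|Z_2|)^{-r/(q-1)}$. Then $W\in L_q$. For the Gehan or logrank weight, $E|\psi|^2<\infty$ requires $2+r/(q-1)\le r$, which is (3.5).

The next result shows that Theorem 3.2 itself is false under second moments alone.

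THEOREM 3.4. *Let $\Omega=W=1$ and $\hat\rho_n=1$.*

(i) *Suppose that there is no censoring and that $f$ has bounded support and satisfies Condition (F). Then (3.1) holds if and only if (3.4) holds.*

(ii) *For $d=6$ and standard normal errors, there is a law of $(Z,C)$ with $E|Z|^2<\infty$ and $A$ positive definite that has the following property. For some approximate root, $n^{1/2}(\hat\theta_n-\theta_0)$ is bounded in probability but has no limiting distribution.*

In part (ii), uniform linearity fails even on neighborhoods of radius $O(n^{-1/2})$. So the uncensored theory of [4, 5] does not extend to arbitrary censoring.

3.3. *Using estimated weights.* As in [9], take $\Omega=W$. Suppose that $W_i$ is replaced by
$$\hat W_i=W_i(1+\gamma_i),\qquad\max_{i\le n}|\gamma_i-\xi_i'(\hat\alpha_n-\alpha_0)|=o_p(n^{-1/2}).$$
Here $\hat\alpha_n-\alpha_0=O_p(n^{-1/2})$, the $(X_i,W_i,\xi_i)$ are i.i.d., and $\xi$ is bounded. For a smooth selection model, $\xi=-\partial\log\pi/\partial\alpha$.

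THEOREM 3.5. *Under the conditions of Theorem 3.2, the estimating function with weights $\hat W_i$ satisfies (3.1) with $\mathbb P_n\psi$ replaced by $\mathbb P_n\psi+E(\psi\xi')(\hat\alpha_n-\alpha_0)$. If $A$ is nonsingular, its consistent approximate roots satisfy*
$$\hat\theta_n^*-\theta_0=-A^{-1}\{\mathbb P_n\psi+E(\psi\xi')(\hat\alpha_n-\alpha_0)\}+o_p(n^{-1/2}).$$

This is the expansion from which [9, Theorem 3.4] derives the gain in efficiency from estimating the weights.

**4. Discussion.** Condition (3.4) is exact for the linearity (3.1). For normality of all consistent approximate roots, we have shown that (3.4) suffices and that a second moment does not, but we have not located the threshold between them. We do not know whether (3.1) holds at equality in (M2), and we do not claim that (M3) is sharp. Unbounded weight functions and dependent sampling are not treated.

**5. Proofs.** Subtracting $\theta_0'Z$ from $T$ and $C$, we take $\theta_0=0$. Put
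$$e_\theta=e-\theta'Z,\qquad c_\theta=c-\theta'Z,\qquad a_n=n^{-1/2}+|\theta|.$$
The letter $V$ denotes either $\Omega$ or $W$. Only the joint law of the weights and $X$ matters, so we may take the weights conditionally independent of $(e,c)$ given $X$. Then $E(V|e,c,Z)=1$. The symbol $\lesssim$ hides a constant, or an $O_p(1)$ factor for sample quantities, that does not depend on $\theta$ or on other running variables.

5.1. *Proof of Theorem 3.1.* Write
$$\Phi_n(\theta)=(\mathbb P_nW)\Psi_n(\theta)=n^{-2}\sum_{i,j}\Omega_iW_j\Delta_i(Z_i-Z_j)1(\varepsilon_{\theta,i}\le\varepsilon_{\theta,j}).$$
Let $B_n^0(t,\theta)=\mathbb G_n\Omega\Delta1(\varepsilon_\theta\le t)$ and $B_n^1(t,\theta)=\mathbb G_n\Omega\Delta Z1(\varepsilon_\theta\le t)$. Then
$$\Phi_n(\theta)=n^{-1/2}\mathbb P_nW\{B_n^1(\varepsilon_\theta,\theta)-ZB_n^0(\varepsilon_\theta,\theta)\}+\mathbb P_nWH_\theta,\tag{5.1}$$
where $H_\theta(y,z)=E[(Z-z)F(c\wedge\{y+\theta'(Z-z)\})]$.

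The processes $B_n^k$ are indexed by VC classes with square integrable envelopes, so they are asymptotically equicontinuous in $L_2(P)$. Also,
$$P\Delta|1(\varepsilon_\theta\le t)-1(\varepsilon_0\le t')|\le\|f\|_\infty(|t-t'|+|\theta|E|Z|).$$
Hence $B^k_n(t,\theta)-B^k_n(t',0)=o_p(1)$ uniformly as $|t-t'|+|\theta|\to0$. Splitting according to whether $|Z|\le\delta_n^{-1/2}$, we may replace $B_n^k(\varepsilon_\theta,\theta)$ by $B_n^k(\varepsilon_0,0)$ in (5.1). Next, approximate $B_n^k(\cdot,0)$ by step functions on a fixed partition and apply the law of large numbers. This replaces the outer $\mathbb P_nW$ by $P$. The first term of (5.1) is therefore
$$\mathbb P_n\Omega\Delta\rho_0(\varepsilon_0)\{Z-\eta_0(\varepsilon_0)\}+o_p(n^{-1/2}).$$

Direct calculation shows that $WH_0$ is the remaining term of $\psi$. The map $\theta\mapsto H_\theta(y,z)$ is Lipschitz with constant $\lesssim1+|z|^2$. Its directional derivative at zero is
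$$\dot H(y,z;\theta)=f(y)E\big[(Z-z)\{\theta'(Z-z)1(y<c)+\min(0,\theta'(Z-z))1(y=c)\}\big].$$
The Lipschitz property makes the differentiation uniform over directions. By dominated convergence, Markov's inequality and the uniform law of large numbers on the unit sphere,
$$\mathbb P_nW(H_\theta-H_0)=P\dot H(\cdot\,;\theta)+o_p(|\theta|).$$
In $P\dot H$, the uncensored values of $y$ give the integral in (3.3). The censored values give its second term, after symmetrizing in the two subjects and using $\min(0,x)+\max(0,x)=x$ on $\{c=\tilde c\}$. So $P\dot H=A\theta$, which proves (i).

The expression in braces in (3.3) is positive exactly when $F(c\wedge\tilde c)>0$. Thus $a'Aa=0$ if and only if $a'Z$ is constant on $\{F(c)>0\}$, or equivalently on $\{\Delta=1\}$.

Let $A$ be positive definite. Since $\mathbb P_n\psi=o_p(1)$, part (i) gives $\delta_n\to0$, with $n^{1/2}\delta_n\to\infty$, such that $\theta'\Phi_n(\theta)/|\theta|\ge\lambda_{\min}(A)\delta_n/2$ on $|\theta|=\delta_n$ with probability tending to one. Each summand of $\Phi_n$ is a monotone map of $\theta$, as in [3, 17], so the inequality persists for $|\theta|\ge\delta_n$. Every approximate root is therefore consistent.

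For existence, note that $\Phi_n(\theta)$ is a subgradient of the convex function $n^{-2}\sum\Omega_iW_j\Delta_i(\varepsilon_{\theta,j}-\varepsilon_{\theta,i})^+$. By the same inequality, this function has a minimizer in $|\theta|<\delta_n$. At the minimizer, zero is a convex combination of limiting values of $\Phi_n$. These differ from the value there by $o_p(n^{-1/2})$, since the second term of (5.1) is continuous and the first is constant up to $o_p(n^{-1/2})$. The minimizer is thus an approximate root, and (ii) follows.

By (i), an approximate root satisfies $A\hat\theta_n=-\mathbb P_n\psi+o_p(n^{-1/2}+|\hat\theta_n|)$. Part (iii) follows because $n^{1/2}\mathbb P_n\psi$ is bounded in probability only if $E|\psi|^2<\infty$; see [8, Section 10.1].

5.2. *Preliminary lemmas.* In this subsection we assume Condition (F), $V\in L_q$, $Z\in L_r$ and $(1-1/q)(1-1/r)=1/2$. For a function $g$ of $(e,c,Z)$, Hölder's inequality gives
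$$EV^2g^2\le(EV|g|^r)^{2/r}(EV^q)^{1-2/r}\lesssim\|g\|_r^2.\tag{5.2}$$
When $q=\infty$, the final bound is immediate.

Let $\sigma=S^{1/2}$ and $\mathcal I(u)=\int_u^\infty f'^2/f$. By the Cauchy–Schwarz inequality, $f'$ is integrable and $f^2\le\mathcal IS$. Hence $f$ is bounded, $|\sigma'|\le\mathcal I^{1/2}/2$, and $\lambda f=4\sigma'^2$ is integrable.

We center the covariates at the risk set mean that would apply if $\theta$ were true. Define
$$G_\theta(u)=\Pr(c_\theta\ge u),\qquad\eta_\theta(u)=E(Z|c_\theta\ge u),\qquad k_\theta(u)=\{Z-\eta_\theta(u)\}1(c_\theta\ge u),$$
$$g_{t,\theta}=k_\theta(e_\theta)1(e_\theta\le t),\qquad h_{t,\theta}=\int_{-\infty}^tk_\theta(u)1\{u\le e_\theta,\ S(u)\ge S(e)/4\}\,d\Lambda(u).$$
Put $\psi_{t,\theta}=\Omega g_{t,\theta}-Wh_{t,\theta}$, $\psi_t=\psi_{t,0}$ and $A(t)=\int_{-\infty}^t\Gamma(f'+\lambda f)$. Then $P\psi_t=0$, $\psi=\int\rho_0\,d\psi_t$ and $A=\int\rho_0\,dA(t)$.

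Let $Z^{**}(x)$ be the average over $(0,x)$ of the decreasing rearrangement of $|Z|$. Then
$$\sup_u|k_\theta(u)|\le\bar k_\theta:=|Z|+Z^{**}(G_\theta(c_\theta)).$$

LEMMA 5.1. (a) *The variables $\bar k_\theta^{\,r}$ are uniformly integrable.*

(b) $\sup_tP(|g_{t,\theta}-g_{t,0}|+|h_{t,\theta}-h_{t,0}|)\lesssim|\theta|$.

(c) $\sup_t|P\psi_{t,\theta}-A(t)\theta|=o(|\theta|)$.

(d) *The event $E_\theta=\{S(e)\le|\theta|^2|Z|^2\mathcal I(e)\}$ has probability $o(|\theta|^2)$. Outside it, the restriction $S(u)\ge S(e)/4$ in $h_{t,\theta}$ is redundant.*

PROOF. The variable $G_\theta(c_\theta)$ is stochastically no smaller than a uniform variable, and $Z^{**}\in L_r(0,1)$ by Hardy's inequality. This gives (a).

For (b) and (c) we need three facts. First, $k_\theta(u)-k_0(u)$ has mean zero and is constant on $\{c\wedge c_\theta\ge u\}$. Its absolute integral over that event is therefore at most its absolute integral over the complement. On the complement it vanishes unless $u$ lies between $c$ and $c_\theta$. Hence
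$$E\int|k_\theta-k_0|\,du\le2E|\theta'Z|(\bar k_0+\bar k_\theta)\lesssim|\theta|.\tag{5.3}$$

Second, the total variation of $k_0$ is square integrable. Randomizing at atoms, choose a uniform $U$ with $\{c\ge u\}=\{U\le G_0(u)\}$ almost surely. Put $z(x)=E(Z|U=x)$ and $\bar z(x)=x^{-1}\int_0^xz$. Then $\eta_0=\bar z\circ G_0$, so the variation is at most $\bar k_0+\int_U^1|z-\bar z|\,dx/x$. This is in $L_2$ by Hardy's inequality and its dual.

Third, put $S_x(u)=\min\{S(u+x),4S(u)\}$. There is a bounded function $\omega$, tending to zero at the origin, with
$$\int|f(u+x)-f(u)-xf'(u)|\,du+\int\lambda|S_x-S+xf|\,du\le|x|\,\omega(x).\tag{5.4}$$
For the first integral, this follows from $f'\in L_1$. For the second, let $D_x=\sigma(\cdot+x)-\sigma$. On $\{S>0\}$ we have $\lambda(S_x-S)=-2\sigma'D_xm_x$, where $0\le m_x\le3$ and $m_x\to2$ pointwise. Also, $D_x/x$ is bounded in $L_2$ and converges there to $\sigma'$. So $\lambda(S_x-S)/x$ is bounded in $L_1$ and converges there to $-4\sigma'^2=-\lambda f$.

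Now integrate over $e$. Using (5.3) and the second fact,
$$P|g_{t,\theta}-g_{t,0}|\le\|f\|_\infty\Big(E\int|k_\theta-k_0|\,du+E|\theta'Z|\,\|k_0\|_v\Big)\lesssim|\theta|.$$
Given $(c,Z)$, the indicator in $h_{t,\theta}$ has mean $S_{\theta'Z}(u)$, and its difference from $1(u\le e)$ has constant sign. Hence
$$P|h_{t,\theta}-h_{t,0}|\le E\int|k_\theta-k_0|f\,du+E\,\bar k_\theta\int\lambda|S_{\theta'Z}-S|\,du\lesssim|\theta|.$$
This proves (b).

By (5.4), (a) and dominated convergence, uniformly in $t$,
$$P\psi_{t,\theta}=E\int_{-\infty}^tk_\theta\{f(\cdot+\theta'Z)-\lambda S_{\theta'Z}\}\,du=\int_{-\infty}^tE(k_\theta Z')(f'+\lambda f)\,du\;\theta+o(|\theta|).$$
Under the finite measure $P\times|f'+\lambda f|\,du$, the difference $k_\theta-k_0$ is bounded in $L_2$ and tends to zero in measure, by (5.3). We may therefore replace $E(k_\theta Z')$ by $E(k_0Z')=\Gamma$. This proves (c).

Finally, if $u\le e_\theta$ and $S(u)<S(e)/4$, then $\sigma(e)/2<\sigma(e)-\sigma(u)\le|\theta||Z|\mathcal I(e)^{1/2}/2$, so $E_\theta$ occurs. Since $S(e)$ is uniform and $\mathcal I(u)\to0$ as $S(u)\to0$, dominated convergence gives $P(E_\theta)=o(|\theta|^2)$. $\square$

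Let $P_\theta$ be the law of $(e+\theta'Z,c,Z)$, that is, the law under which $\theta$ is true. Its Hellinger distance from $P$ is $O(|\theta|)$, by Condition (F). Thus, for $|g|\le1$,
$$|Pg-P_\theta g|\lesssim|\theta|(P_\theta|g|)^{1/2}+|\theta|^2.\tag{5.5}$$
For $\ell\in\{1,\log n\}$, define
$$w_0=(\ell/n)^{1-1/q},\qquad w=\max(w_0,|\theta|^2),\qquad\vartheta(x)=x^{1/r}w_0^{1-1/r}+|\theta|x^{1/2}.$$
Note that $w_0^{1-1/r}=(\ell/n)^{1/2}$, and that $\vartheta(x)\le2(xw)^{1/2}$ for $x\ge w$.

LEMMA 5.2. *Let $\kappa\ge1$. Suppose that a class of functions of $(e,c,Z)$, bounded by one, is covered by $\exp\{O(\kappa\ell)\}$ brackets of $L_1(P)$-size $w_0$. Outside an event of probability $\exp(-\kappa\ell)$, uniformly over the class,*
$$|(\mathbb P_n-P)Vg|\lesssim\kappa\{(P|g|)^{1/r}w_0^{1-1/r}+w_0\},\tag{5.6}$$
$$|\mathbb P_nVg-P_\theta g|\lesssim\kappa\,\vartheta(x)\qquad\text{whenever }x\ge\max(P_\theta|g|,w).\tag{5.7}$$
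*The random factor in $\lesssim$ does not depend on the class.*

PROOF. If $q<\infty$, truncate $V$ at $(n/\ell)^{1/q}$. The discarded part has mean $O(w_0)$, so it contributes $O_p(w_0)$ simultaneously for all $g$. Apply Bernstein's inequality and a union bound to the bracket endpoints, with the variance bound (5.2). This gives (5.6), and (5.7) then follows from (5.5). $\square$

The bracketing assumption will always be checked in the same way. A family that is monotone in one real parameter, with envelope of mean $a$, needs $O(1+a/w_0)$ brackets. Bounded numbers of sums and differences multiply these counts, and clipping does not increase them.

We also use an elementary inequality. Let $H$ be a signed measure, partition an interval $I$ into intervals $I_j$, and take $t_j\in I_j$. Then
$$\Big|\int_I\varphi\,dH\Big|\lesssim\Big\{\mathrm{TV}_I(\varphi)+\sum_j|\varphi(t_j)|\Big\}\max_j\sup_{I'\subset I_j}|H(I')|,\tag{5.8}$$
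where $I'$ ranges over intervals. To see this, write $\varphi-\varphi(t_j)$ on $I_j$ as a signed mixture of indicators of subintervals.

5.3. *Proof of Theorem 3.2.* Under (M1), put $(q,r)=(\infty,2)$. Under (M2) or (M3), we may take both exponents finite. We then call the given covariate exponent $r_0$ and define $r\in(2,r_0)$ by $(1-1/q)(1-1/r)=1/2$. Take $\ell=\log n$.

Consider the logrank process
$$U_n(t,\theta)=\mathbb P_n\Omega\Delta1(\varepsilon_\theta\le t)\{Z-\hat\eta_n(\varepsilon_\theta,\theta)\}.$$
The main task is to show that, uniformly in $t\le\infty$ and $|\theta|\le\delta_n$,
$$U_n(t,\theta)=\mathbb P_n\psi_t+A(t)\theta+o_p(a_n).\tag{5.9}$$
Write $S_n(u)=\mathbb P_nW1(\varepsilon_\theta\ge u)$ and $N_n(I)=\mathbb P_n\Omega\Delta1(\varepsilon_\theta\in I)$. A *grid point* is a point of $n^{-10}\mathbb Z^d$ with $|\theta|\le\delta_n$.

*Step 1: small sets of subjects.* Put $m(x)=E(|Z|-x)^+$ under (M1), and $m(x)=(1+x)^{1-r_0}$ otherwise. Then $m(x)=o(x^{1-r}\log^{-r/2}x)$, and
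$$(\mathbb P_n+P)V(|Z|-x)^+\lesssim m(x)\qquad\text{for all }x\ge0.$$
Under (M1), this follows from Daniels' inequality [1], which gives $\sup_x\mathbb P_n(\zeta>x)/P(\zeta>x)=O_p(1)$ for any real variable $\zeta$. Otherwise it follows from $\mathbb P_nV(1+|Z|)^{r_0}=O_p(1)$.

Define
$$\mu(x)=\inf_{L>0}\{Lx+m(L)\},\qquad\mu^*(x)=\int_0^x\frac{\mu(y)}y\,dy,\qquad\bar\mu(x)=\frac{x^{1-1/r}}{(1-\log x)^{1/2}}.$$
The functions $\mu\le\mu^*$ are concave. Taking $L$ to be a small multiple of $\bar\mu(x)/x$ shows that both are $o(\bar\mu(x))$ as $x\to0$. Also $\bar\mu(w_0)\asymp n^{-1/2}$ and $\bar\mu(w)\lesssim a_n$.

For every set $B$, we have $\mathbb P_nV|Z|1_B\lesssim\mu(\mathbb P_nV1_B)$, and likewise under $P$ and $P_\theta$. In particular, $|\hat\eta_n|\lesssim\mu(S_n)/S_n$.

Suppose that $\Omega\Delta\le KW$. The subjects with $S_n(\varepsilon_\theta)\le y$ then have $\mathbb P_n\Omega\Delta$-mass $\lesssim y$. Since $\mu(y)/y$ is nonincreasing, it follows that
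$$\mathbb P_n\Omega\Delta1_B\{|Z|+|\hat\eta_n(\varepsilon_\theta,\theta)|\}\lesssim\mu^*(\mathbb P_n\Omega\Delta1_B)\tag{5.10}$$
for all $B$ and $\theta$.

Under (M3), inequality (5.6) gives $\mathbb P_n\Omega1(\varepsilon_\theta\ge u)\lesssim S_n(u)+w_0$ for all $u$ and all grid points. The preceding argument then applies to subjects with $S_n(\varepsilon_\theta)>w_0$. The others contribute $\lesssim w_0\max_i|Z_i|=o_p(n^{-1/2})$. So (5.10) holds at grid points with this term added.

*Step 2: reduction to the grid.* At a grid point $\theta$, call a failure *crowded* if its residual is within $n^{-9}$ of another residual. Call subject $i$ *marked* if $e_{\theta,i}$ is within $n^{-9}$ of some $c_{\theta,j}$, or of some $e_{\theta,j}$ with $j<i$. Given all the $(Z_j,c_j)$ and the earlier errors, subject $i$ is marked with probability $O(n^{-8})$. The probability of $2d$ or more marks is thus $O(n^{-14d})$, and there are $O(n^{10d})$ grid points.

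The values $e_{\theta,i}$ of unmarked subjects are more than $n^{-9}$ apart, so each mark accounts for at most three crowded failures. With probability tending to one, no grid point has more than $6d$ crowded failures.

Moving $\theta$ by $O(n^{-10})$ moves each residual by less than $n^{-9}/2$. This changes at most $6d+1$ summands of $U_n(t,\theta)$. Their total mass is $\lesssim\max_i\Omega_i/n\lesssim w_0$. They contribute $o_p(n^{-1/2})$, by (5.10) or, under (M3), by the bound $w_0\max_i|Z_i|$. It therefore suffices to prove (5.9) at grid points. Every class used in Steps 3–5 then has polynomially many brackets, and Lemma 5.2 applies with $\kappa=1$.

*Step 3: the last risk sets.* Let $M=M_n\to\infty$ sufficiently slowly. Put
$$s_\theta(u)=S(u)G_\theta(u)=P_\theta(\varepsilon_\theta\ge u),\qquad\tau_\theta=\sup\{u:s_\theta(u)\ge Mw\}.$$
By (5.7), $\mathbb P_n\Omega1(\varepsilon_\theta>\tau_\theta)\lesssim Mw$. Since $\mu^*(Mw)\le M\mu^*(w)=o(a_n)$ for slow $M$, (5.10) gives
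$$\sup_t|U_n(t,\theta)-U_n(t\wedge\tau_\theta,\theta)|=o_p(a_n).$$
For $t\le\tau_\theta$, with $dH_n=dN_n-S_n\,d\Lambda$, we have the identity
$$U_n(t,\theta)=\mathbb P_n\Big[\Omega g_{t,\theta}-W\int_{-\infty}^{t\wedge e_\theta}k_\theta\,d\Lambda\Big]-\int_{-\infty}^t(\hat\eta_n-\eta_\theta)\,dH_n.\tag{5.11}$$

*Step 4: the last term of (5.11).* For $v=2^{-j}\ge Mw$, let
$$I_v=\{u\le\tau_\theta:v/2<s_\theta(u)\le v\},\qquad\beta=w/v\le1/M.$$
Then $\Lambda(I_v)\le\log2$. On $I_v$, (5.7) gives $|S_n-s_\theta|\lesssim v\beta^{1/2}$, so $S_n\asymp v$. Clipping $Z$ at $L=\bar\mu(x)/x$ with $x=v\beta^{1/2}$ gives
$$|\mathbb P_nWZ1(\varepsilon_\theta\ge u)-s_\theta(u)\eta_\theta(u)|\lesssim Lx+m(L)\lesssim\beta^{1/4}\bar\mu(v).$$
The numerators of $\hat\eta_n$ and $\eta_\theta=(s_\theta\eta_\theta)/s_\theta$ have size and variation $\lesssim\bar\mu(v)$ on $I_v$, and their denominators are monotone. Hence
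$$\sup_{I_v}|\hat\eta_n-\eta_\theta|\lesssim\beta^{1/4}\bar\mu(v)/v,\qquad\mathrm{TV}_{I_v}(\hat\eta_n-\eta_\theta)\lesssim\bar\mu(v)/v.$$

Divide $I_v$ into $J=\lfloor\beta^{-1/4}\rfloor$ intervals, each of measure at most $v/J$ under $s_\theta\,d\Lambda$. For a subinterval $I'$ of one of them, the functions $\Delta1(\varepsilon_\theta\in I')$ and $\int_{I'}1(\varepsilon_\theta\ge u)\,d\Lambda(u)$ are bounded by one. They have the same $P_\theta$-mean, which is at most $v/J$. Since $v/J\ge w$, (5.7) gives
$$|H_n(I')|\lesssim\vartheta(v/J)\le J^{-1/r}\vartheta(v).$$
By (5.8), the integral over any subinterval of $I_v$ is
$$\lesssim\beta^{1/(4r)}\,\vartheta(v)\bar\mu(v)/v.\tag{5.12}$$

Considering the cases $|\theta|\le n^{-1/4}$ and $|\theta|>n^{-1/4}$ shows that $\ell/\{n(1-\log w)\}\lesssim a_n^2$. Also $1-\log w\le(1-\log v)(1-\log\beta)$. Therefore
$$\vartheta(v)\bar\mu(v)/v\le[\ell/\{n(1-\log v)\}]^{1/2}+|\theta|\lesssim a_n(1-\log\beta)^{1/2}.$$
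The sum of (5.12) over the dyadic $v$ is thus $\lesssim M^{-1/(8r)}a_n=o(a_n)$.

*Step 5: the first term of (5.11).* Put $L_\theta=\sum_{v\ge Mw}\bar\mu(v)/v\asymp\bar\mu(Mw)/(Mw)$. Then $L_\theta\le L_0$ and
$$\sup_{u\le\tau_\theta}|\eta_\theta(u)|+\int_{-\infty}^{\tau_\theta}|\eta_\theta|\,d\Lambda\lesssim L_\theta,\qquad wL_\theta\lesssim M^{-1/r}a_n.$$
Call a variable *light* if its tail probability is $o(x^{-r}\log^{-r/2}x)$. Both $|Z|$ and $\bar k_0$ are light, the latter because $Z^{**}(x)=o(\bar\mu(x)/x)$. Conditioning shows that the product of a light variable and an independent variable with a moment of order greater than $r$ is light.

By Lemma 5.1(d), and since $\Lambda(\tau_\theta)\le2\log(1/|\theta|)$, the first term of (5.11) differs from $\mathbb P_n\psi_{t,\theta}$ by
$$\lesssim\mathbb P_nW1(E_\theta)\{L_\theta+|Z|\log(1/|\theta|)\}.\tag{5.13}$$
The difference is zero for $\theta=0$. By (5.6), the part involving $L_\theta$ is $\lesssim wL_\theta=o(a_n)$. For the other part, put $\zeta=|Z|S(e)^{-1/3}$, so that $|Z|1(E_\theta)\lesssim\min(\zeta,|\theta|^2\zeta^3)$. Under (M1), $\zeta$ is light. Integrating its tail and using Daniels' inequality gives
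$$\mathbb P_nW\min(\zeta,|\theta|^2\zeta^3)=o_p\{|\theta|/\log(1/|\theta|)\}$$
uniformly in $\theta$. Under (M2) or (M3) the same bound holds, because the minimum is at most $|\theta|^{1+\gamma}\zeta^{2+\gamma}$ and $E\zeta^{2+\gamma}<\infty$ for small $\gamma>0$. So (5.13) is $o_p(a_n)$.

Now let $D$ be a coordinate of $g_{t,\theta}-g_{t,0}$ or of $h_{t,\theta}-h_{t,0}$, with $t\le\tau_\theta$. Then $|D|\lesssim L_0+\Xi$, where $\Xi=\bar k_0\{1+\Lambda(e)\}$ is light. Clip $D$ at a large constant multiple of $L_0$. The part removed is $\lesssim(\Xi-L_0)^+$, which does not depend on $(t,\theta)$. For slow $M$,
$$EV(\Xi-L_0)^+=o(L_0^{1-r}\ell^{-r/2})=M^{1-1/r}\,o(n^{-1/2})=o(n^{-1/2}).$$
For the clipped part, Lemma 5.1(b) and (5.6) bound the deviation from the mean by
$$\lesssim|\theta|^{1/r}(L_0w_0)^{1-1/r}+L_0w_0=o(a_n).$$
Hence $(\mathbb P_n-P)(\psi_{t,\theta}-\psi_t)=o_p(a_n)$. Together with Lemma 5.1(c), this proves (5.9) for $t\le\tau_\theta$.

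*Step 6: conclusion.* By (5.2), the class $\{\psi_t\}$ has the square integrable envelope $(\Omega+W)\Xi$, which also dominates a multiple of $\psi$. The class consists of differences of monotone families, so it is Donsker. The maps $t\mapsto\psi_t\in L_2(P)$ and $t\mapsto A(t)$ are continuous on $[-\infty,\infty]$ and constant beyond $\tau$. Every $u<\tau$ eventually lies below all the $\tau_\theta$. With Step 3, this extends (5.9) to all $t$.

Now $\Psi_n(\theta)=\int\hat\rho_n(t,\theta)\,U_n(dt,\theta)$. By (5.8) with one interval, the error in (5.9) contributes $o_p(a_n)$. Next apply (5.8) to $\varphi=\hat\rho_n-\rho_0$. Use a fixed partition on which $A(t)$ and $\mathbb G_n\psi_t$ oscillate little, with points $t_j$ from the dense set in Condition (R). This shows that replacing $\hat\rho_n$ by $\rho_0$ costs $o_p(a_n)$, and (3.1) follows.

If $A$ is nonsingular, (3.1) shows that $-A^{-1}\mathbb P_n\psi$ is an approximate root. It also shows that any consistent approximate root satisfies $A\hat\theta_n=-\mathbb P_n\psi+o_p(n^{-1/2}+|\hat\theta_n|)$, which gives (3.2).

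5.4. *Proof of Theorem 3.3.* Lower $r$ until equality holds in (3.5). We follow Section 5.3 at the single point $\theta=\theta_n$, now with $\ell=1$ and $\bar\mu(x)=x^{1-1/r}$. Thus $w\asymp w_0$ and $\bar\mu(w_0)=n^{-1/2}$.

Choose a nondecreasing $\phi\ge1$ with $\phi(x)\to\infty$ and $E(1+|Z|)^r\phi(|Z|)<\infty$. Put $m(x)=(1+x)^{1-r}/\phi(x)$. Then $(\mathbb P_n+P)V(|Z|-x)^+\lesssim m(x)$ and $\mu^*=o(\bar\mu)$, so (5.10) holds as before. Step 2 is not needed. Step 3 holds by Markov's inequality and (5.5).

In Step 4, the functions used for $I_v$ vanish outside a set of probability $O(v)$, by (5.5). They therefore need only $O(\beta^{-2})$ brackets. Apply Lemma 5.2 to each $I_v$ with $\kappa=\log(1/\beta)$. The exceptional probabilities sum to at most $2/M$. The bound (5.12) acquires a factor $\kappa^2$, while now $\vartheta(v)\bar\mu(v)/v\lesssim n^{-1/2}$. The sum over $v$ is again $o_p(n^{-1/2})$.

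Step 5 is replaced by the following argument. Since $nP(E_\theta)\to0$, the first term of (5.11) equals $\mathbb P_n\psi_{t,\theta}$ with probability tending to one. The classes $\{\psi_{t,\theta}-\psi_t\}_t$ have envelopes $(\Omega+W)(\bar k_\theta+\bar k_0)\{2+\Lambda(e)\}$. By (5.2) and Lemma 5.1(a), these are uniformly square integrable. Lemma 5.1(a), (b) and (5.2) also give $\sup_t\|\psi_{t,\theta}-\psi_t\|_2\to0$. By monotonicity, the $L_2$ bracketing numbers are polynomial in the reciprocal bracket size, uniformly in $n$. The bracketing maximal inequality [15, Lemma 19.34] then yields $\sup_t|\mathbb G_n(\psi_{t,\theta}-\psi_t)|=o_p(1)$. Lemma 5.1(c) and Step 6 complete the proof of (i).

By (5.2), Theorem 3.1 and the Remark, $\tilde\theta_n=O_p(n^{-1/2})$. With arbitrarily high probability, $\tilde\theta_n$ and its $d$ translates lie in a nonrandom set of bounded cardinality. Part (i) therefore applies at these points. Hence $\hat A_n=A+o_p(1)$, and (ii) follows.

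5.5. *Proof of Theorem 3.4.* (i) Sufficiency is Theorem 3.2. For necessity, we may assume that $e\in[0,1]$ and $EZ=0$. Let $a$ be a signed coordinate vector, and put $\zeta=a'Z$ and $\theta=-\delta a$. Let $y_\delta(u)=ES(u-\delta\zeta)$ be the survival function of $\varepsilon_\theta$, and let $\lambda_\delta$ be its hazard.

For fixed $\delta>0$, $-a'\Psi_n(\theta)$ converges in probability to
$$Q(\delta)=\int\lambda_\delta(u)\,E[\zeta\{S(u-\delta\zeta)-S(u)\}]\,du.$$
Indeed, the Glivenko–Cantelli theorem applies where $y_\delta\ge x$. The rest contributes $O_p(x^{1/2})$, because $|\hat\eta_n|^2\le\mathbb P_n|Z|^2/S_n$. If (3.1) holds, a diagonal argument gives
$$Q(\delta)/\delta\to a'Aa=E\zeta^2\int\lambda f\qquad\text{as }\delta\downarrow0.$$

The integrand of $Q$ is nonnegative. Put $z=2/\delta$. By Fatou's lemma, the event $\{\zeta\le z\}$ already contributes at least $\delta\{a'Aa-o(1)\}$. So $\{\zeta>z\}$ must contribute $o(\delta)$.

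Let $S(u_0)=1/2$. If $\zeta>z$ and $u_0\le u\le2$, then $S(u-\delta\zeta)-S(u)\ge1/2$. Moreover, $y_\delta(2)\le\Pr(\delta\zeta\ge1)\lesssim\delta^2$. The contribution of $\{\zeta>z\}$ is therefore at least
$$\tfrac12z\Pr(\zeta>z)\log\{y_\delta(u_0)/y_\delta(2)\}\ge z\Pr(\zeta>z)\{\log z-O(1)\}.$$
Thus $z^2\log z\Pr(\zeta>z)\to0$ for each $a$, which gives (3.4).

(ii) We arrange that, for exceptional values of $\theta$, many failures fall in very small risk sets. Each of these risk sets also contains one subject with a large covariate.

*The law.* For $k\ge2$, let $t_k=2-1/k$ and $J_k=\lceil\exp(k^8)\rceil$. Put
$$b_{kj}=n_k^{-100^{\,j-J_k}/6},\qquad0\le j\le J_k,$$
so that $b_{kj}=b_{k,j-1}^{100}$. Choose integers $n_k\ge n_{k-1}^{12}$ so large that $b_{k0}\le(J_k\log n_k)^{-2}$. For an infinite set $\mathcal K$ chosen below, let the law of $(Z,c)$ be proportional to the sum of the following components.

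- A component of mass one, with $c=0$ and $Z$ uniform on $\{-1,1\}^6$.
- Type $(k,j)$, for $1\le j\le J_k$, of mass $b^{-5}/n_k$, where $b=b_{kj}$. With a label $U$ uniform on $[-1,1]^5$,
$$Z=n_k^{1/2}b^{11/4}(-2U',1)',\qquad c=t_k+b^{11/4}(b^2-|U|^2).$$
- Type $k^*$, for $k\in\mathcal K$, of mass $1/n_k$, with $Z=n_k^{1/2}k^{-4}\iota_6$ and $c=(t_k+t_{k+1})/2$.

Type $(k,j)$ contributes $O(b^{1/2}\log n_k)$ to $E|Z|^2\log(2+|Z|)$, and these terms are summable. Type $k^*$ contributes $O(k^{-8})$ to $E|Z|^2$. So $E|Z|^2<\infty$, and (3.4) holds if only finitely many starred types are retained. Because of the first component, $A$ and $E\psi\psi'=\int\Gamma\,dF$ are positive definite.

Take $n=n_k$ with $k\in\mathcal K$. With probability tending to one, no type with index above $k$ occurs in the sample. Let $\mathcal E_k$ be the event that this is so, that exactly one subject has type $k^*$, and that this subject is censored. Its probability is bounded away from zero.

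Let $B_n(\theta)$ be $n^{-1/2}$ times the logrank sum computed from the other $n-1$ subjects. Let $D_n(\theta)$ be $k^{-4}$ times the sum of the reciprocal risk set sizes, taken over failures whose risk set contains the starred subject. On $\mathcal E_k$, the other covariates are $o(n^{1/2}/\log n)$, so uniformly in $\theta$,
$$n^{1/2}\Psi_n(\theta)=B_n(\theta)-D_n(\theta)\iota_6+o(1).\tag{5.14}$$

Choose $\mathcal K$ recursively. Once $i-1$ elements are fixed, the law that retains only their starred types satisfies (M1). By Theorem 3.2, we can take the next element so large that, under this law, $z\mapsto B_n(n^{-1/2}z)$ is within $1/i$ of an affine map on $|z|\le10$ with probability at least $1-1/i$. The coefficients of these maps are $O_p(1)$. The same approximation holds on $\mathcal E_k$, since subjects of no later starred type follow that law.

*Exceptional parameter values.* For $x\in[-1,1]^5$, put $z(x)=(x',|x|^2)'$. At $\theta=n^{-1/2}z(x)$, a subject of type $(k,j)$ has
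$$c_\theta=t_k+b^{11/4}(b^2-|x-U|^2).$$
Call it *isolated* if no other label of its type is within $2b$ of $U$. Call it *good* if, in addition, $0\le c-e\le b^{19/4}/4$.

Write $b_-=b_{k,j-1}$, and divide $[-1,1]^5$ into cubes of diameter between $b_-/8$ and $b_-/4$. The number of isolated labels in a cube has mean of order $b_-^5b^{-5}$. Its variance is $O(b^{-5})$ by the Efron–Stein inequality, since adding or deleting one label changes it by a bounded amount. Given all the $(Z_i,c_i)$, isolated subjects are independently good with probability at least a constant times $b^{19/4}$. Since $b_-^5b^{-1/4}=b_-^{-20}$, Chebyshev's inequality and a union bound show that, with probability tending to one, every cube at every level $j$ contains a good label.

On this event, start from any $U_0\in[-1,1]^5$. Successively choose a good label $U_j$ of type $(k,j)$ within $b_{k,j-1}/4$ of $U_{j-1}$. The last label $x$ satisfies $|x-U_j|\le b_{kj}/2$ for all $j\ge0$. At $\theta=n^{-1/2}z(x)$, on $\mathcal E_k$, the residuals above $t_k$ are exactly those of the $J_k$ chosen failures and, above them, that of the starred subject. Hence
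$$D_n(\theta)\ge k^{-4}\sum_{j=2}^{J_k+1}j^{-1}\ge k^4-1.\tag{5.15}$$

*A second root.* Let $\zeta_n=-A^{-1}\mathbb G_n\psi$, which has a nondegenerate normal limit. By Theorem 3.3(i), there are nonrandom finite nets, slowly becoming dense in $\mathbb R^6$, on which
$$n^{1/2}\Psi_n(n^{-1/2}z)=A(z-\zeta_n)+o_p(1)$$
uniformly. The net point nearest to $\zeta_n$ gives one approximate root.

Put $\nu=A^{-1}\iota_6$. Its last coordinate is positive, so $\nu$ is transversal to the surface $z(\cdot)$ at the origin. There is thus a nonempty open set $O$ whose points have the form $z(U_0)-s\nu$ with $1<s<2$.

Deleting the subjects of type $k^*$ changes $\zeta_n$ by $o_p(1)$, and given these subjects the others are i.i.d. So $\zeta_n$ is asymptotically independent of $\mathcal E_k$, and $\mathcal E_k\cap\{\zeta_n\in O\}$ has probability bounded away from zero.

On this event write $\zeta_n=z(U_0)-s\nu$. At the net point nearest to $z(U_0)$, we have $n^{1/2}\Psi_n=s\iota_6+o_p(1)$, and so $D_n=O_p(1)$ by (5.14). Join this point to the point $z(x)$ in (5.15). The segment has length $o(1)$, so $B_n$ varies by $o_p(1)$ along it. By (5.14), the first five coordinates of $n^{1/2}\Psi_n$ remain $o_p(1)$, while the last changes sign.

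By Step 2 of Section 5.3, a move of $n^{-10}$ in $\theta$ changes $n^{1/2}\Psi_n$ by $O(n^{-1/2}\max_i|Z_i|)=o_p(1)$. Hence $n^{1/2}\Psi_n=o_p(1)$ at some point of the segment.

Use this point on the stated event, and use the first root otherwise and for all other $n$. Then $n^{1/2}\hat\theta_n$ equals $\zeta_n+s\nu+o_p(1)$ on the event and $\zeta_n+o_p(1)$ elsewhere. It has the normal limit of $\zeta_n$ off the subsequence. Along the subsequence, its last coordinate is shifted upward by at least $\nu_6$ with probability bounded away from zero. It therefore has no limiting distribution.

5.6. *Proof of Theorem 3.5.* Let $U_n^*$ and $\hat\eta_n^*$ be computed with the weights $\hat W_i$. Direct calculation gives
$$U_n^*(t,\theta)-U_n(t,\theta)=\mathbb P_nW\gamma\Delta1(\varepsilon_\theta\le t)(Z-\hat\eta_n^*)-\int_{-\infty}^t\frac{\mathbb P_nW\gamma\{Z-\hat\eta_n^*(u,\theta)\}1(\varepsilon_\theta\ge u)}{S_n(u)}\,dN_n(u).$$
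Here $\max_i|\gamma_i|=O_p(n^{-1/2})$ and $|\hat\eta_n^*|\lesssim\mu(S_n)/S_n$.

Fix $t_1<\tau$. By the argument for (5.10), residuals above $t_1$ contribute
$$\lesssim n^{-1/2}\mu^*\{\Pr(\Delta=1,\,e>t_1)+o_p(1)\},$$
and this probability tends to zero as $t_1\uparrow\tau$.

On $(-\infty,t_1]$ the denominators are bounded away from zero. By the Glivenko–Cantelli theorem, the risk set averages may be replaced uniformly by their expectations. These are bounded, and they are continuous at $(u,0)$ unless $u$ is an atom of $\varepsilon_0$. Almost surely no failure occurs at an atom. Dominated convergence and the law of large numbers now give
$$U_n^*(t,\theta)-U_n(t,\theta)=E(\psi_t\xi')(\hat\alpha_n-\alpha_0)+o_p(n^{-1/2})$$
uniformly in $|\theta|\le\delta_n$, first for $t\le t_1$ and then for all $t$. The map $t\mapsto E(\psi_t\xi')$ is continuous and constant beyond $\tau$, so (5.9) and Step 6 of Section 5.3 finish the proof.

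## REFERENCES

[1] Daniels, H. E. (1945). The statistical theory of the strength of bundles of threads. I. *Proc. Roy. Soc. London Ser. A* **183** 405–435.

[2] Ding, Y. and Nan, B. (2015). Estimating mean survival time: When is it possible? *Scand. J. Statist.* **42** 397–413.

[3] Fygenson, M. and Ritov, Y. (1994). Monotone estimating equations for censored data. *Ann. Statist.* **22** 732–746.

[4] Heiler, S. and Willers, R. (1988). Asymptotic normality of R-estimates in the linear model. *Statistics* **19** 173–184.

[5] Jurečková, J. (1971). Nonparametric estimate of regression coefficients. *Ann. Math. Statist.* **42** 1328–1338.

[6] Kong, L. and Cai, J. (2009). Case-cohort analysis with accelerated failure time model. *Biometrics* **65** 135–142.

[7] Lai, T. L. and Ying, Z. (1991). Rank regression methods for left-truncated and right-censored data. *Ann. Statist.* **19** 531–556.

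[8] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer, Berlin.

[9] Nan, B., Kalbfleisch, J. D. and Yu, M. (2009). Asymptotic theory for the semiparametric accelerated failure time model with missing data. *Ann. Statist.* **37** 2351–2376.

[10] Nan, B., Yu, M. and Kalbfleisch, J. D. (2006). Censored linear regression for case-cohort studies. *Biometrika* **93** 747–762.

[11] Ritov, Y. (1990). Estimation in a linear regression model with censored data. *Ann. Statist.* **18** 303–328.

[12] Satten, G. A., Li, M., Zhao, N. and Strawderman, R. L. (2026). R-estimation with right-censored data. arXiv:2601.06685.

[13] Steingrimsson, J. A. and Strawderman, R. L. (2017). Estimation in the semiparametric accelerated failure time model with missing covariates: Improving efficiency through augmentation. *J. Amer. Statist. Assoc.* **112** 1221–1235.

[14] Tsiatis, A. A. (1990). Estimating regression parameters using linear rank tests for censored data. *Ann. Statist.* **18** 354–372.

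[15] van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

[16] Ying, Z. (1993). A large sample study of rank estimation for censored regression data. *Ann. Statist.* **21** 76–99.

[17] Yu, M. and Nan, B. (2006). A hybrid Newton-type method for censored survival data using double weights in linear models. *Lifetime Data Anal.* **12** 345–364.
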